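\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\Q}{\mathbb Q}
\newcommand{\pow}{\mathcal P}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\bra}[1]{\langle #1\rangle}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\pistol}{0^{\mathparagraph}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\ult}{Ult}
\DeclareMathOperator{\col}{Col}
\DeclareMathOperator{\Th}{Th}

\title{Ramsey-like cardinals in extender models}
\author{Claude}
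\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the ordinals $\gamma$ for which $\gamma$-Ramsey cardinals are downwards absolute to the core model. If there is no inner model with a Woodin cardinal, then every $\gamma$-Ramsey cardinal is $\gamma$-Ramsey in $K$, unless $\gamma$ has cofinality $\omega$ in $V$ and uncountable cofinality in $K$. In that remaining case absoluteness can fail. Nielsen and Welch had treated uncountable cofinalities below $\pistol$. Our positive result does not need an anti-large cardinal hypothesis: it holds for a $\gamma$-Ramsey $\kappa$ and any countably iterable extender model that computes $\kappa^+$ correctly. We also show that strategic $\gamma$-Ramsey cardinals are downwards absolute to Steel's core model for every $\gamma$.
\end{abstract}

\section{Introduction}

Many large cardinals below a measurable are witnessed by measures on models of size $\kappa$, and it is natural to ask whether the witnesses can be found in canonical inner models. Mitchell showed that Ramsey cardinals remain Ramsey in the Dodd--Jensen core model \cite{Mi79}, and later in the core model $K$ below a Woodin cardinal \cite{Mi99}. Gitman and Welch \cite{GW} proved the corresponding result for strongly Ramsey and super Ramsey cardinals below $\pistol$, the sharp for a strong cardinal.

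Holy and Schlicht \cite{HS} introduced the $\gamma$-Ramsey cardinals, which are characterised by games of length $\gamma$. They showed that $\omega$-Ramseys are downwards absolute to $L$, and asked about the absoluteness of the whole hierarchy to the Dodd--Jensen core model. Nielsen and Welch \cite{NW} defined the hierarchy for all ordinals $\gamma$. Assuming that $\pistol$ does not exist, they proved that $\gamma$-Ramseys are downwards absolute to $K$ when $\gamma$ has uncountable cofinality, and that genuine and normal $\gamma$-Ramseys are when $\gamma$ is a limit ordinal. These are the strongest earlier results on the question that we know of.

One would like to have absoluteness for every $\gamma$ and every core model. We show that this is true with exactly one exception. Let $W$ be a countably iterable extender model and let $\kappa$ be $\gamma$-Ramsey with $\kappa^{+W}=\kappa^+$. Then $\kappa$ is $\gamma$-Ramsey in $W$ unless
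\[
\cof\gamma=\omega<\cof^W\gamma .
\]
This is Theorem \ref{main}. It applies in particular to $K$ below a Woodin cardinal.

Section 3 copies plays from $V$ into $W$, which settles successor lengths and the genuine and normal variants. Section 4 deals with countable cofinality by a reflection argument. Section 5 shows that countably complete weakly amenable measures on levels of $W$ belong to $W$, and completes the proof of the main theorem. In Section 6 we show that the exception is necessary: making $\cof\gamma$ countable creates new $\gamma$-Ramsey cardinals.

Section 7 concerns the strategic cardinals. It is shown in \cite{NW} that strategic $\omega$-Ramseys are downwards absolute to $L$, and, by an argument of Schindler, that strategic $\omega_1$-Ramseys are measurable in $K$. We prove that strategic $\gamma$-Ramseys are downwards absolute to $K$ for all $\gamma$. That section, unlike our main theorem, assumes the auxiliary measurable cardinal of \cite{St96}. Section 8 collects answers and questions.

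\section{Setting the scene}

Throughout, $\kappa=\kappa^{<\kappa}$ is uncountable. Successors and cofinalities without a superscript are computed in $V$.

\begin{definition}
A \textbf{weak $\kappa$-model} is a model $(M,\in)$ of $\zfc^-$ of size $\kappa$ with $\kappa+1\subseteq M$. It is a \textbf{$\kappa$-model} if it is closed under ${<}\kappa$-sequences. An \textbf{$M$-measure} is a non-principal ultrafilter $\mu$ on $\pow(\kappa)\cap M$ which is $\kappa$-complete for sequences in $M$. It is
\begin{itemize}
\item \textbf{$M$-normal} if it is closed under diagonal intersections of sequences in $M$;
\item \textbf{weakly amenable} if $x\cap\mu\in M$ whenever $x\in M$ has size $\kappa$ in $M$;
\item \textbf{good} if $\ult(M,\mu)$ is well-founded;
\item \textbf{countably complete} (\textbf{${<}\kappa$-complete}) if any countably many (fewer than $\kappa$) of its members have a common point;
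\item \textbf{genuine} (\textbf{normal}) if every $\kappa$-sequence of its members has an unbounded (stationary) diagonal intersection.
\end{itemize}
The last two items refer to all sequences in $V$.
\end{definition}

Normal measures are genuine, genuine measures are $M$-normal and ${<}\kappa$-complete, and countably complete measures are good.

\begin{definition}[Holy--Schlicht, Nielsen--Welch]
Let $\gamma\le\kappa$ and let $\theta>\kappa$ be regular. In round $\alpha\le\gamma$ of the game $\G^\theta_\gamma(\kappa)$, player I plays a weak $\kappa$-model $M_\alpha\prec H_\theta$ and player II plays an $M_\alpha$-measure $\mu_\alpha$. Both sequences increase, and both players take unions in limit rounds. The measure $\mu_\alpha$ must be normal if $\alpha<\gamma$, and $M_\gamma$-normal and good if $\alpha=\gamma$. Player II wins if she completes every round.

The cardinal $\kappa$ is \textbf{$\gamma$-Ramsey} if for no $\theta$ does I have a winning strategy, and \textbf{strategic $\gamma$-Ramsey} if II has one for every $\theta$. Requiring $\mu_\gamma$ to be genuine or normal gives the \textbf{genuine} and \textbf{normal $\gamma$-Ramseys}. We say \textbf{${<}\gamma$-Ramsey} for ``$\alpha$-Ramsey for all $\alpha<\gamma$''.
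\end{definition}

A winning strategy for I yields one for every larger $\gamma$ and $\theta$, and if $\cof\gamma\ne\omega$ then its existence does not depend on $\theta$. The $0$-Ramseys are the weakly compact cardinals. See \cite[\S\S2--3]{NW} for these facts.

Call a play \textbf{standard with parameter $x$} if $x\in M_0$ and, in each non-limit round, I plays a $\kappa$-model that has the sequence of all earlier moves as an element. Player I has a strategy producing only such plays. So if $\kappa$ is $\gamma$-Ramsey and $x\in H_\chi$, then II wins some standard play of $\G^\chi_\gamma(\kappa)$ with parameter $x$. If $\gamma$ is a limit ordinal, the last measure of such a play is weakly amenable.

\subsection*{Rankings}

A \textbf{ranking} of a relation $x$ is an ordinal-valued map $r$ with $r(a)<r(b)$ whenever $a\mathrel xb$. Suppose that $\bra{\gamma_n\mid n<\omega}$ is increasing and cofinal in $\gamma$. An \textbf{$n$-position} is a legal partial play that ends with II's move in round $\gamma_n$. For each such $t$, choose a surjection $e_t$ from $\kappa$ onto the set of functions $\kappa\to\mathrm{On}$ in the last model of $t$. If $t$ is an $n$-position with last measure $\nu$, and $t_m$ is its initial $m$-position, define $x_t$ on $(n+1)\times\kappa$ by
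\[
(m,\xi)\mathrel{x_t}(m',\xi')\iff\{\zeta<\kappa\mid e_{t_m}(\xi)(\zeta)<e_{t_{m'}}(\xi')(\zeta)\}\in\nu .
\]
A \textbf{chain} is a sequence $\bra{t_n\mid n<\omega}$ in which $t_n$ is an $n$-position and $t_{n+1}$ extends $t_n$. A chain determines a full play, and II wins that play if and only if $\bigcup_nx_{t_n}$ is well-founded.

The next observation is how Holy and Schlicht \cite[\S7]{HS} approach $L$. Let $j$ be an elementary embedding of a $\zfc^-$-model into a transitive model $N$, with critical point $\kappa$. Suppose that each $e_{t_n}$ is in its domain, and that $\kappa\in j(X)$ for every set $X$ in a measure of the chain. Then
\begin{equation}\label{rank}
r_n(m,\xi):=j(e_{t_m})(\xi)(\kappa)\qquad(m\le n,\ \xi<\kappa)
\end{equation}
defines a ranking $r_n\in N$ of $x_{t_n}$, and $r_n\subseteq r_{n+1}$.

\subsection*{Extender models}

An \textbf{extender model} is a proper class premouse $W=L[E]$ with Jensen's $\lambda$-indexing \cite{Ze}. Superstrong extenders are allowed. We write $W|\beta$ for the level of height $\beta$ without its top extender. We write $\Th^Q_{n+1}(X)$ for the $r\Sigma_{n+1}$-theory of $Q$ with parameters from $X$, suppressing the standard parameters of lower degree.

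A premouse is \textbf{countably ($n$-)iterable} if the collapses of its countable elementary substructures are $(\omega_1,\omega_1+1)$-iterable (at degree $n$). We call $W$ countably iterable if all its levels are. We use the following fine structure.

\begin{fact}\label{fine}\leavevmode
\begin{enumerate}
\item[(i)] (Condensation, \cite[Theorem 9.3.2]{Ze}.) Let $\pi:\bar C\to C$ be an elementary embedding between sound premice, with $C$ countably iterable. Suppose that $\operatorname{crit}\pi=\rho_\omega(\bar C)<\rho_\omega(C)$ and that this is a limit cardinal of $C$. Then $\bar C$ is a proper initial segment of $C$.
\item[(ii)] (Solidity, \cite[\S9.3]{Ze}; see \cite[\S8]{MS} and \cite{St22} for the formulation by degrees.) If $R$ is $n$-sound and countably $n$-iterable, and $r=p_{n+1}(R)$, then $\Th^R_{n+1}(\alpha\cup(r\setminus(\alpha+1)))\in R$ for all $\alpha\in r$.
\item[(iii)] (Ultrapowers, \cite[Chapters 1, 3 and 9]{Ze}.) Let $Q$ be a sound premouse with $\kappa^{+Q}\in Q$ and $\kappa<\rho_n(Q)$. Let $u$ be a $Q$-normal measure on $\kappa$ such that $R=\ult_n(Q,u)$ is well-founded. Then $R$ is an $n$-sound premouse and the ultrapower map $i$ is $r\Sigma_{n+1}$-elementary. If $a$ is finite and $\Th^Q_{n+1}(\alpha\cup a)\in Q$, then $\Th^R_{n+1}(i(\alpha)\cup i(a))\in R$.
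\item[(iv)] (Jensen; see \cite{SZ}.) If $W$ is countably iterable and $\{\beta<\kappa^{+W}\mid E_\beta\neq\emptyset\}$ is stationary in $W$, then $\kappa$ is subcompact in $W$.
\end{enumerate}
\end{fact}

\section{The successor case}

In Sections 3--5 we fix a countably iterable extender model $W$ and a weakly compact cardinal $\kappa$ with $\kappa^{+W}=\kappa^+$. The first lemma rests on the argument used in \cite{JSSS} to show that mice stack.

\begin{lemma}\label{fresh}
If $T\subseteq\kappa$ and $T\cap\alpha\in W$ for all $\alpha<\kappa$, then $T\in W$.
\end{lemma}
\begin{proof}
Take a $\kappa$-model $M\prec H_{\kappa^+}$ containing $T$ and $W|\kappa$, and an $M$-normal $M$-measure. The measure is countably complete; let $j:M\to N$ be its ultrapower. The proper initial segments of $T$ lie in $W|\kappa$, so $T=j(T)\cap\kappa\in j(W|\kappa)$.

Let $C$ be a level of $j(W|\kappa)$ with $T\in C$ and $\rho_\omega(C)=\kappa$. It extends $W|\kappa$. It is represented by a sequence of levels of $W$, so by countable completeness each of its countable elementary substructures embeds elementarily into a level of $W$. Hence $C$ is countably iterable.

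Since $\kappa^{+W}=\kappa^+$, there is a level $D$ of $W$ which is taller than $C$ and has $\rho_\omega(D)=\kappa$. Choose $X\prec H_{\kappa^+}$ of size less than $\kappa$, with $C,D\in X$ and with $X\cap\kappa$ a limit cardinal. By Fact \ref{fine}(i), the collapses $\bar C$ and $\bar D$ are levels of $W|\kappa$. Thus $\bar C$ is an initial segment of $\bar D$. By elementarity $C$ is an initial segment of $D$, so $T\in W$.
\end{proof}

The next step is taken from the treatment of $L$ in \cite{AHKZ} and \cite[Theorem 3.7]{NW}.

\begin{lemma}\label{complete}
If $\kappa<\beta<\kappa^+$ and $u$ is a ${<}\kappa$-complete $W|\beta$-measure, then $u\in W$.
\end{lemma}
\begin{proof}
Enumerate $\pow(\kappa)\cap W|\beta$ in $W$ as $\bra{A_\xi\mid\xi<\kappa}$, and put $T=\{\xi\mid A_\xi\in u\}$. Given $\alpha<\kappa$, choose $\delta$ which for each $\xi<\alpha$ lies in whichever of $A_\xi$ and $\kappa\setminus A_\xi$ is in $u$. Then $T\cap\alpha=\{\xi<\alpha\mid\delta\in A_\xi\}\in W$. Now apply Lemma \ref{fresh}.
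\end{proof}

\subsection*{Copying plays}

Suppose that $\kappa$ is $\gamma$-Ramsey. Fix $\theta>\kappa$ regular in $W$, and a strategy $\sigma\in W$ for player I in $\G^\theta_\gamma(\kappa)^W$. Our task is to defeat $\sigma$ inside $W$.

Let $H=H_{\theta^+}^W$, fix a well-order of $H$ in $W$, and let $\chi$ be a large regular cardinal. Take a standard play $\bra{M_\alpha,\mu_\alpha\mid\alpha\le\gamma}$ of $\G^\chi_\gamma(\kappa)$ won by II, whose parameter includes $\sigma$, $H$, the well-order and $W|\kappa^+$. Put
\[
\beta_\alpha=M_\alpha\cap\kappa^+,\qquad u_\alpha=\mu_\alpha\cap W|\beta_\alpha .
\]
Then $M_\alpha\cap W|\kappa^+=W|\beta_\alpha\prec W|\kappa^+$. In the \textbf{copied play} $\bra{P_\alpha,\nu_\alpha}$, player I follows $\sigma$ and player II plays $\nu_\alpha=\mu_\alpha\cap P_\alpha$. This continues as long as the position is legal and lies in $W$. Let $s_\alpha$ be the copied play up to and including round $\alpha$.

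\begin{lemma}\label{copy}\leavevmode
\begin{enumerate}
\item[(i)] If $\alpha<\gamma$, then $\mu_\alpha$ is ${<}\kappa$-complete and $u_\alpha\in W$. The same holds for $\alpha=\gamma$ if $\gamma$ is not a limit ordinal or if $\mu_\gamma$ is genuine.
\item[(ii)] Suppose that $\mu_\alpha$ is countably complete and $u_\alpha\in W$. Then $s_\alpha$ is defined, is a legal position in $W$, and satisfies $P_\alpha\subseteq M_\alpha$. If $\alpha<\gamma$ then $s_\alpha\in M_{\alpha+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) In each case either $\mu_\alpha$ is genuine or $M_\alpha$ is a $\kappa$-model. So $\mu_\alpha$ is ${<}\kappa$-complete, and Lemma \ref{complete} applies.

(ii) We use induction on $\alpha$; by (i), the hypothesis holds at all earlier rounds. If $\alpha$ is not a limit, then the earlier part of the copied play is in $W\cap M_\alpha$. Hence $\sigma$'s next move $P_\alpha$ is an element of $M_\alpha$, and so a subset of it. If $\alpha$ is a limit, then $P_\alpha=\bigcup_{\xi<\alpha}P_\xi\subseteq M_\alpha$.

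In both cases $\pow(\kappa)\cap P_\alpha\subseteq W|\beta_\alpha$, so $\nu_\xi=u_\alpha\cap P_\xi$ for all $\xi\le\alpha$. Thus $s_\alpha$ is obtained by playing $\sigma$ against $u_\alpha$, and $W$ can carry out this recursion.

The measure $\nu_\alpha$ is $P_\alpha$-normal and good, and it is genuine or normal if $\mu_\alpha$ is. These properties pass from $V$ to $W$, so the move is legal there. Finally, $s_\alpha$ is definable in $H_\chi$ from $\sigma$ and $\bra{\mu_\xi\mid\xi\le\alpha}$, so it lies in $M_{\alpha+1}$ when $\alpha<\gamma$.
\end{proof}

Taking $\alpha=\gamma$, and using the genuine or normal version of the game where appropriate, we obtain the following.

\begin{theorem}\label{succ}
If $\gamma$ is $0$ or a successor and $\kappa$ is $\gamma$-Ramsey, then $\kappa$ is $\gamma$-Ramsey in $W$. For every $\gamma\le\kappa$, if $\kappa$ is genuine or normal $\gamma$-Ramsey, then it is so in $W$.\qed
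\end{theorem}

\section{The countable case}

When $\cof\gamma=\omega$, the proper initial segments of the copied play lie in $W$, but the whole play need not. We look for a different play in $W$. The rankings \eqref{rank} belong to the ultrapower's version of $W$, which need not be contained in $W$. We get around this by reflecting a bounded part of them.

\begin{theorem}\label{ctble}
If $\cof^W\gamma=\omega$ and $\kappa$ is $\gamma$-Ramsey, then $\kappa$ is $\gamma$-Ramsey in $W$.
\end{theorem}
\begin{proof}
Keep the notation of Section 3, and suppose that $\sigma$ is winning in $W$. Fix $\bra{\gamma_n\mid n<\omega}\in W$ increasing and cofinal in $\gamma$. Choose each $e_t$ least in the well-order of $H$. For an $n$-position $t$ and $\alpha<\kappa$, let $x_t^\alpha$ be the restriction of $x_t$ to $(n+1)\times\alpha$.

Let $S\in W$ be the set of $n$-positions of $W$, for $n<\omega$, which follow $\sigma$ and whose last measure is an element of $W|\beta_\gamma$. Such a position is determined by $n$ and its last measure, so $S$ has size at most $\kappa$ in $W$. By Lemma \ref{copy}, the positions $t_n:=s_{\gamma_n}$ lie in $M_\gamma\cap W$, and hence in $S$. As $\kappa$ is regular and uncountable in $V$, they all lie in some $S_0\subseteq S$ which belongs to $W$ and has size less than $\kappa$.

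There are fewer than $\kappa$ chains through $S_0$ in $W$, and I wins each of them. Choosing a witness to ill-foundedness for each, we find $\alpha<\kappa$ such that
\begin{equation}\label{bound}
\textstyle\bigcup_nx^\alpha_{t'_n}\text{ is ill-founded for every chain }\bra{t'_n\mid n<\omega}\in W\text{ through }S_0 .
\end{equation}

Let $j:M_\gamma\to N$ be the ultrapower by $\mu_\gamma$, with $N$ transitive, and put $y_n=x^\alpha_{t_n}$. The sequence $\vec y=\bra{y_n\mid n<\omega}$ lies in $V_\kappa\subseteq M_\gamma$, so $j(\vec y)=\vec y$. Each $e_{t_n}$ lies in $M_\gamma\cap H$. Hence \eqref{rank}, restricted to $\xi<\alpha$, gives an increasing sequence of rankings of the $y_n$, each an element of $j(H)$.

Consider the tree of finite increasing sequences $\bra{r_0,\dots,r_n}$ in which $r_m\in j(H)$ ranks $y_m$. It belongs to $N$ and has an infinite branch in $V$, so it has one in $N$. By elementarity, the same tree with $H$ in place of $j(H)$ has an infinite branch $\bra{r_n\mid n<\omega}$.

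Finally, consider the tree of finite sequences $\bra{(t'_m,r'_m)\mid m\le n}$, increasing in both coordinates, in which $t'_m\in S_0$ is an $m$-position and $r'_m\in H$ ranks $x^\alpha_{t'_m}$. This tree belongs to $W$. The pairs $(t_n,r_n)$ give an infinite branch in $V$, so there is one in $W$. This contradicts \eqref{bound}.
\end{proof}

\section{The general case}

\subsection*{Countably complete measures}

When $\omega<\cof\gamma<\kappa$, the last measure is countably complete but need not be ${<}\kappa$-complete. Below $\pistol$, Nielsen and Welch capture it using the maximality of $K$. We use solidity instead, which is available in every iterable model.

\begin{theorem}\label{measure}
Suppose that $W|\beta\prec W|\kappa^+$, where $\kappa<\beta<\kappa^+$, and that $E_\beta=\emptyset$. Then every weakly amenable, countably complete, $W|\beta$-normal $W|\beta$-measure $u$ belongs to $W$.
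\end{theorem}
\begin{proof}
Let $Q$ be the first level of $W$ of height at least $\beta$ that projects to $\kappa$. The level of height $\beta$ is a passive $\zfc^-$-model, so $Q$ is taller than $\beta$ and $\beta=\kappa^{+Q}$. Fix $n$ with $\rho_{n+1}(Q)=\kappa<\rho_n(Q)$, and put $p=p_{n+1}(Q)$.

Let $i:Q\to R=\ult_n(Q,u)$ be the ultrapower map and put $q=i(p)$. By countable completeness $R$ is well-founded, so Fact \ref{fine}(iii) applies. By weak amenability, $R$ and $Q$ have the same subsets of $\kappa$.

The premouse $R$ is countably $n$-iterable. Indeed, take a countable elementary substructure of $(R,i``Q)$. Choose a representing function $f_x$ for each of its elements $x$, taking $f_x$ constant if $x\in i``Q$. \L o\'s's theorem supplies countably many sets in $u$, and they have a common point $\zeta$. Then $x\mapsto f_x(\zeta)$ is a weak $n$-embedding into $Q$, along which iterations of degree $n$ can be copied.

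\begin{claim}
$\rho_{n+1}(R)\ge\kappa$.
\end{claim}

We use the standard comparison of parameters. Suppose that $\rho:=\rho_{n+1}(R)<\kappa$, and put $r=p_{n+1}(R)$. Dropping the subscript $n+1$, we have $\Th^R(\rho\cup r)\notin R$. For $\alpha\le\kappa$, the theory $\Th^R(\alpha\cup q)$ is $\Th^Q(\alpha\cup p)$ up to renaming parameters. Since $R$ and $Q$ have the same subsets of $\kappa$, it belongs to $R$ if $\alpha<\kappa$ and does not if $\alpha=\kappa$.

If $r\setminus\kappa=q$, then $\rho\cup r\subseteq\alpha\cup q$ for some $\alpha<\kappa$. This puts $\Th^R(\rho\cup r)$ in $R$, a contradiction. Otherwise, let $\alpha\ge\kappa$ be the largest ordinal on which $r\setminus\kappa$ and $q$ differ, and put
\[
Z=\alpha\cup(r\setminus(\alpha+1))=\alpha\cup(q\setminus(\alpha+1)).
\]
If $\alpha\in q$, then $\Th^R(Z)\in R$ by the solidity of $p$ and Fact \ref{fine}(iii). But $\rho\cup r\subseteq Z$, a contradiction. If $\alpha\in r$, then $\Th^R(Z)\in R$ by Fact \ref{fine}(ii). But now $\kappa\cup q\subseteq Z$, again a contradiction. This proves the claim.

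Let $h$ be the canonical $r\Sigma_{n+1}$ Skolem function. By soundness, every element of $Q$ has the form $h^Q(\xi,p)$ for some $\xi<\kappa$. Put
\[
T=\{\xi<\kappa\mid h^Q(\xi,p)\in u\}=\{\xi<\kappa\mid\kappa\in h^R(\xi,q)\subseteq i(\kappa)\}.
\]
The second description is $r\Sigma_{n+1}$ over $R$ in parameters. By the claim, $T\cap\alpha$ belongs to $R$ for every $\alpha<\kappa$, and hence to $Q$. Lemma \ref{fresh} gives $T\in W$, and $u=\{h^Q(\xi,p)\mid\xi\in T\}$.
\end{proof}

\begin{theorem}\label{unctble}
If $\cof\gamma>\omega$ and $\kappa$ is $\gamma$-Ramsey, then $\kappa$ is $\gamma$-Ramsey in $W$.
\end{theorem}
\begin{proof}
Suppose first that $\kappa$ is subcompact in $W$, and work in $W$. Thus for every $A\subseteq H_{\kappa^+}$ there are $\bar\kappa<\kappa$ and an elementary
\[
\pi:(H_{\bar\kappa^+},\in,\bar A)\to(H_{\kappa^+},\in,A)
\]
with critical point $\bar\kappa$. Suppose that $A$ codes the satisfaction relation of $H_{\kappa^+}$ together with a winning strategy for I in $\G^{\kappa^+}_\kappa(\kappa)$. The plays of this game are elements of $H_{\kappa^+}$, so $\bar A$ codes a winning strategy for I in $\G^{\bar\kappa^+}_{\bar\kappa}(\bar\kappa)$. But $\pi$ makes $\bar\kappa$ measurable, and II wins by following a normal measure. Hence $\kappa$ is $\kappa$-Ramsey, and therefore $\gamma$-Ramsey.

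Otherwise, Fact \ref{fine}(iv) gives a club in $W$ of ordinals $\beta<\kappa^+$ with $E_\beta=\emptyset$. Add this club to the parameter of the standard play in Section 3, so that $E_{\beta_\gamma}=\emptyset$. Every countable subset of $\mu_\gamma$ is contained in an earlier $\mu_\xi$, so $\mu_\gamma$ is countably complete.

To see that $u_\gamma$ is weakly amenable, let $x\in W|\beta_\gamma$. Then $x\subseteq M_\xi$ and $x\in M_\xi$ for some $\xi<\gamma$. So $x\cap u_\gamma=x\cap u_\xi$, which lies in $W\cap M_{\xi+1}$ by Lemma \ref{copy}(i), and hence in $W|\beta_\gamma$. Theorem \ref{measure} now gives $u_\gamma\in W$. By Lemma \ref{copy}(ii), the copied play belongs to $W$ and defeats $\sigma$.
\end{proof}

\subsection*{Downwards absoluteness}

Theorems \ref{succ}, \ref{ctble} and \ref{unctble} together give the main theorem.

\begin{theorem}\label{main}
Let $W$ be a countably iterable extender model, and let $\kappa$ be $\gamma$-Ramsey with $\kappa^{+W}=\kappa^+$. Then $\kappa$ is $\gamma$-Ramsey in $W$, unless $\cof\gamma=\omega<\cof^W\gamma$.\qed
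\end{theorem}

The hypothesis on $\kappa^+$ cannot simply be dropped, since $(\omega{+}1)$-Ramseys are Ramsey \cite[Theorem 4.19]{NW} and so do not exist in $L$.

If there is no inner model with a Woodin cardinal, then $K$ is an iterable extender model \cite{JS}, and $\kappa^{+K}=\kappa^+$ for every weakly compact $\kappa$ \cite{SS}.\footnote{We take $K$ in its $\lambda$-indexed form; see \cite{Je}, and \cite{Fu} for the translation between the two indexings. The result of \cite{SS} was published with the auxiliary measurable cardinal of \cite{St96}. We use it for the model of \cite{JS}, as \cite[\S5]{NW} does with a result of the same kind. A reader may instead add that measurable to the hypotheses of Corollary \ref{K}. Theorem \ref{main} depends on neither convention.}

\begin{corollary}\label{K}
Assume that there is no inner model with a Woodin cardinal. Then the following are downwards absolute to $K$:
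\begin{enumerate}
\item[(i)] $\gamma$-Ramseys, unless $\cof\gamma=\omega<\cof^K\gamma$;
\item[(ii)] genuine and normal $\gamma$-Ramseys, for all $\gamma$;
\item[(iii)] ${<}\gamma$-Ramseys, for all limit ordinals $\gamma$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (i) is Theorem \ref{main}, and (ii) is Theorem \ref{succ}. For (iii), apply Theorem \ref{succ} to the successor ordinals below $\gamma$.
\end{proof}

\section{The exceptional case}

We now show that the exception is needed. The following theorem uses no inner model theory. As in the indescribability proofs of \cite[\S3]{NW}, player I computes objects in one ultrapower and places them in his next model.

\begin{theorem}\label{create}
Let $\gamma<\kappa$ have uncountable cofinality, and let $\kappa$ be $\gamma$-Ramsey. If $\Q\in V_\kappa$ forces $\cof\gamma=\omega$, then $\Q$ forces that $V_\kappa[g]$ has a proper class of $\gamma$-Ramsey cardinals.
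\end{theorem}
\begin{proof}
Suppose not, and replace $\Q$ by its restriction to a suitable condition. Then for every sufficiently large inaccessible $\alpha<\kappa$ there are a regular $\theta_\alpha\in(\alpha,\kappa)$ and a name $\dot\sigma_\alpha\in V_\kappa$ for a winning strategy for I in $\G^{\theta_\alpha}_\gamma(\alpha)$. We consider only $\alpha>\gamma$ with $\Q\in V_\alpha$. Let $g$ be generic.

\smallskip\noindent\textbf{First step: playing against a stationary set.}
Say that a stationary $S\subseteq\alpha$ \emph{decides} $X\subseteq\alpha$ if $S\setminus X$ or $S\cap X$ is nonstationary. In $V[g]$, let $\sigma_\alpha*S$ be the following partial play. Player I follows $\sigma_\alpha$, and II answers a model $P$ with
\[
\{X\in\pow(\alpha)\cap P\mid S\setminus X\text{ is nonstationary}\}.
\]
Play continues through the rounds below $\gamma$, and stops earlier if I plays a model containing a subset of $\alpha$ that $S$ does not decide. Player II's answers are normal measures, so they are legal.

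For stationary $S\in V$, choose names $\dot X_\iota$, for $\iota<\alpha$, listing the subsets of $\alpha$ that occur in the models of $\sigma_\alpha*S$. Put
\[
X_\iota^q=\{\zeta<\alpha\mid q\Vdash\check\zeta\in\dot X_\iota\},\qquad F_\alpha(S)=\{X^q_\iota\mid q\in\Q,\ \iota<\alpha\}.
\]
Forcing with $\Q$ preserves stationary subsets of $\alpha$, and $\dot X_\iota^g=\bigcup_{q\in g}X^q_\iota$ is a union of fewer than $\alpha$ sets. So a stationary set that decides every member of $F_\alpha(S)$ decides every $\dot X_\iota^g$. This gives:
\begin{itemize}
\item[($\dagger$)] Let $S'\in V$ be stationary with $S'\setminus S$ bounded. Then $\sigma_\alpha*S'$ extends $\sigma_\alpha*S$. If $S'$ decides every member of $F_\alpha(S)$, and $\sigma_\alpha*S$ stops at an unanswered model, then $\sigma_\alpha*S'$ answers that model.
\end{itemize}

\smallskip\noindent\textbf{Second step: a play of length $\gamma$.}
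In $V$, take a standard play $\bra{M_\xi,\mu_\xi\mid\xi\le\gamma}$ of $\G^\chi_\gamma(\kappa)$ won by II, whose parameter includes the sequences of the $\theta_\alpha$, $\dot\sigma_\alpha$ and $F_\alpha$. The measure $\mu=\mu_\gamma$ is weakly amenable and countably complete. Let $j:M_\gamma\to N$ be its ultrapower. Let $\theta$, $\dot\sigma$ and $F$ be the $\kappa$-th entries of the images of the three sequences, and put $V^*=j(V_\kappa)$. Then $\sigma=\dot\sigma^g$ is winning for I in the game $\G^\theta_\gamma(\kappa)$ of $V^*[g]$, and ($\dagger$) holds over $N$ for $\sigma$ and $F$.

For $\xi<\gamma$, let $S_\xi$ be the diagonal intersection of an enumeration of $\mu_\xi$ chosen in $M_{\xi+1}$. Then $S_\xi$ is stationary and $S_\xi\in\mu_{\xi+1}$. Hence $S_{\xi'}\setminus S_\xi$ is bounded whenever $\xi<\xi'$.

The factor map from $\ult(M_{\xi+1},\mu_{\xi+1})$ to $N$ is the identity on $\kappa+1$. It therefore fixes $S_\xi$ and every family of at most $\kappa$ subsets of $\kappa$. So $F(S_\xi)$ can be computed in this smaller ultrapower, which is an element of $M_{\xi+2}$. It follows that $F(S_\xi)\subseteq M_{\xi+2}$, and so $S_{\xi+2}$ decides every member of $F(S_\xi)$.

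By ($\dagger$) and induction, the partial plays $\sigma*S_\xi\in V^*[g]$ extend one another, and $\sigma*S_{2\cdot\xi}$ completes every round below $\xi$. Since $2\cdot\gamma=\gamma$, their union completes every round below $\gamma$. Fix $\bra{\gamma_n\mid n<\omega}\in V_\kappa[g]$ increasing and cofinal in $\gamma$. We have obtained a chain $\bra{t_n\mid n<\omega}$ following $\sigma$, with each $t_n\in V^*[g]$. Choose the surjections $e_t$ by a function in $V^*[g]$.

\smallskip\noindent\textbf{Third step: defeating $\sigma$.}
The models $N$ and $M_\gamma$ have the same subsets of $\kappa$. So $\mu$ is also an $N$-normal $N$-measure. Let $j':N\to N'$ be its ultrapower, which is well-founded by countable completeness. The two models also have the same functions from $\kappa$ to $V_\kappa$, so $j'(V_\kappa)=V^*$. Lift $j'$ to $N[g]\to N'[g]$.

Every set in a measure of our chain contains $S_\xi\cap C$ for some $\xi<\gamma$ and some club $C\in N[g]$. Its $j'$-image therefore contains $\kappa$. By \eqref{rank}, there is an increasing sequence of rankings of the $x_{t_n}$, each lying in $N'[g]$ and taking values below $j'(\theta)$.

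The tree of finite attempts to build a chain following $\sigma$, together with such rankings, is a set in $N'[g]$. It has an infinite branch in $V[g]$, and hence in $N'[g]$. That branch gives a play which follows $\sigma$ and is won by II. The play has rank less than $j'(\kappa)$, so it belongs to $V^*[g]$. This contradicts the fact that $\sigma$ is winning there.
\end{proof}

\begin{corollary}\label{fail}
Assume that there is no inner model with a Woodin cardinal and that $V=K$. Let $\cof\gamma>\omega$, let $\kappa$ be the least $\gamma$-Ramsey above $\gamma$, and let $g\subseteq\col(\omega,\cof\gamma)$ be generic. Then $V_\kappa[g]$ is a model of $\zfc$ with a proper class of $\gamma$-Ramseys above $\gamma$, none of which is $\gamma$-Ramsey in its core model.
\end{corollary}
\begin{proof}
The $\gamma$-Ramseys exist by Theorem \ref{create}. By the local definability and generic absoluteness of $K$, the core model of $V_\kappa[g]$ is $V_\kappa$. Since $\cof\gamma>\omega$ in $V$, the choice of $\theta$ is irrelevant there. So a cardinal that is $\gamma$-Ramsey in $V_\kappa$ is $\gamma$-Ramsey in $V$, and there are none of these in $(\gamma,\kappa)$.
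\end{proof}

\section{The strategic case}

In this section we work in the setting of \cite{St96}. There is no inner model with a Woodin cardinal, $\Omega>\kappa$ is measurable, and $K$ is the core model of $V_\Omega$, with Mitchell--Steel indexing. All posets belong to $V_\Omega$. We use the following results from \cite[\S\S2, 6 and 8]{St96}. See also \cite[\S1]{Mi99} for the argument behind (iii), and \cite[\S2]{CZ} for the absoluteness of iterability.

\begin{fact}[Steel]\label{steel}
Let $\theta>\kappa^+$ be a successor cardinal of $K$. There is an iterable weasel $B$ which extends $K|\theta$ and witnesses its soundness. It is obtained by a linear iteration of $K$, and its proper initial segments belong to $K$. The following hold in every generic extension.
\begin{enumerate}
\item[(i)] The strategy of $B$ chooses, for a tree $\T$ of limit length, the unique cofinal branch whose $Q$-structure is a level of $L(\mathcal M(\T))$. The same holds for its pullbacks to elementary hulls.
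\item[(ii)] Let $P$ be a passive premouse of height less than $\Omega$, satisfying $\zfc^-$ and having no Woodin cardinals, with $P|\kappa^{+P}=K|\kappa^{+K}$. The phalanx $(B,P,\kappa)$ is iterable if its countable elementary substructures are, and iterability of these is $\Pi^1_2$ in the codes.
\item[(iii)] If this phalanx is iterable, then its coiteration with $B$ has length less than $\Omega$. The phalanx side ends above $P$, without a drop, in an initial segment of the last model on the $B$ side.
\item[(iv)] If a generic ultrapower embedding $j:V\to N$ has critical point $\kappa$ and $N$ is transitive, then $j(K)$ is iterable and $\kappa$ is measurable in $K$.
\end{enumerate}
\end{fact}

\begin{theorem}\label{strat}
Every strategic $\omega$-Ramsey cardinal $\kappa$ is strategic $\omega$-Ramsey in $K$.
\end{theorem}
\begin{proof}
Fix $\theta_0>\kappa$ regular in $K$, put $\theta=\theta_0^{+K}$, and let $B$ be as in Fact \ref{steel}. We find a winning strategy for II in $\G^{\theta_0}_\omega(\kappa)^K$.

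\smallskip\noindent\textbf{First step: an iterable phalanx.}
Let $\chi>\theta$ be regular, let $\tau$ be winning for II in $\G^\chi_\omega(\kappa)$, and let $g\subseteq\col(\omega,H_\chi)$ be generic. In $V[g]$, let I play models from $V$ against $\tau$, so that each model contains the earlier moves and the union of the models is $H_\chi^V$. The resulting measure is weakly amenable. Its ultrapower $j:H_\chi^V\to N$ is well-founded, since otherwise absoluteness would give a play in $V$ lost by $\tau$; see \cite[Theorem 4.4]{NW}. Put $P=j(K|\theta)$.

Let $D$ be a level of $K$ projecting to $\kappa$. By condensation, for club many $\alpha<\kappa$ the hull of $\alpha$ and the standard parameter in $D$ collapses to a level of $K|\kappa$. Applying $j$ and taking $\alpha=\kappa$ shows that $D$ is a level of $P$. Since $\kappa^{+N}=\kappa^{+V}=\kappa^{+K}$, we get $P|\kappa^{+P}=K|\kappa^{+K}$.

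We claim that $(B,P,\kappa)$ is iterable in $V[g]$. Suppose that some condition forces otherwise. In $V$, let $\pi:\bar H\to V_\eta$ be elementary, where $\eta$ is large, $\bar H$ is countable and transitive, and all relevant objects are in the range. Choose an $\bar H$-generic $\bar g\in V$ containing the collapsed condition. Bars denote the corresponding objects of $\bar H[\bar g]$.

Applying $\pi$ to the moves of the generic play gives a play in $V$ that follows $\tau$. Let $j^*:M^*\to N^*$ be the transitive ultrapower of its last model. The map $[f]\mapsto[\pi(f)]$ embeds $\bar P$ elementarily into $j^*(K|\theta)$, and agrees with $\pi$ on $\bar K|\bar\kappa$. Both $\bar P$ and $\pi\restr(\bar K|\bar\kappa)$ are countable elements of $V_\kappa$, so they are fixed by $j^*$, and by absoluteness $N^*$ contains such an embedding.

By elementarity, $\bar P$ embeds into $K|\theta$ by a map that agrees with $\pi$ on $\bar K|\bar\kappa$. This map and $\pi\restr\bar B$ copy trees on $(\bar B,\bar P,\bar\kappa)$ to trees on $B$. So this phalanx is iterable in $V$. But by Fact \ref{steel}(ii), its non-iterability in $\bar H[\bar g]$ is witnessed by a $\Sigma^1_2$ statement, which remains true in $V$. This proves the claim.

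\smallskip\noindent\textbf{Second step: passing to an extension of $K$.}
By Fact \ref{steel}(iii), $P$ embeds into an initial segment of an iterate of $B$ by a map that is the identity on $\kappa$. Compose this map with $j$, and regard the tree as a tree on a sufficiently long proper initial segment $B_0\in K$ of $B$. We obtain:
\begin{itemize}
\item[($*$)] There is a normal tree $\T$ on $B_0$, guided by $Q$-structures as in Fact \ref{steel}(i), whose extenders have indices above $\kappa^{+K}$. There is also an elementary $k:K|\theta\to Q$ with critical point $\kappa$, where $Q$ is an initial segment of the last model of $\T$.
\end{itemize}
Let $h\subseteq\col(\omega,\lambda)$ be generic over $V[g]$, with $\lambda$ large enough to make all these objects countable. Then ($*$) is $\Sigma^1_2$ in a real of $K[h]$ that codes $B_0$, $\kappa$ and $\theta$. By Shoenfield absoluteness it holds in $K[h]$. By homogeneity, there are names $\dot\T,\dot k,\dot Q\in K$ which are forced over $K$ to witness ($*$).

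\smallskip\noindent\textbf{Third step: the strategy.}
Work in $K$, and let $\dot U$ name the measure derived from $\dot k$. The model $Q$ is forced to have the same subsets of $\kappa$ as $K$. So for every move $P_n$ of I, it is forced that $\dot U\cap P_n\in K$. This restriction is normal in $K$: the diagonal intersection of an enumeration of it lies in $\dot U$, as does every club of $K$.

In round $n$, player II chooses a condition $p_n\le p_{n-1}$ deciding $\dot U\cap P_n$, and plays the decided value. She also builds an increasing sequence of countable elementary substructures $X_n$ of a large $H_\eta$. Each contains $B_0$, the names, and all earlier positions $t_m$, surjections $e_{t_m}$ and conditions $p_m$. By bookkeeping, she makes the $p_n$ meet every dense set in $X=\bigcup_nX_n$.

Consider a play following this strategy. Let $\pi:\bar H\to X$ invert the collapse, and let $\bar h$ be the $\bar H$-generic filter generated by the $\pi^{-1}(p_n)$. In $\bar H[\bar h]$ we have $\bar\T$, $\bar k$ and $\bar Q$. Applying \eqref{rank} to $\bar k$ gives increasing rankings $\bar r_n\in\bar Q$ of the relations $\pi^{-1}(x_{t_n})$.

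By Fact \ref{steel}(i), $\bar\T$ follows the $\pi$-pullback of the strategy of $B_0$. So in $V$ it copies to a tree on $B_0$ with well-founded models. The last copy map gives a $\Sigma_0$-elementary embedding $\psi$ of $\bar Q$ into a transitive model. All extenders of $\bar\T$ have indices above $\bar\kappa^{+\bar K}$, so $\psi$ agrees with $\pi$ on $\bar K|\bar\kappa^{+\bar K}$. In particular, $\psi(\pi^{-1}(x_{t_n}))=x_{t_n}$.

Thus the $\psi(\bar r_n)$ are increasing rankings of the $x_{t_n}$. Hence $\bigcup_nx_{t_n}$ is well-founded, and II wins.
\end{proof}

\begin{corollary}
In the setting of this section, strategic $\gamma$-Ramseys are downwards absolute to $K$ for every $\gamma$.
\end{corollary}
\begin{proof}
Games of finite length are determined, so Corollary \ref{K} covers $\gamma<\omega$. The case $\gamma=\omega$ is Theorem \ref{strat}. If $\gamma>\omega$, then $\kappa$ is strategic $(\omega{+}1)$-Ramsey, so it is the critical point of a well-founded generic ultrapower of $V$ by \cite[Theorem 4.20]{NW}. By Fact \ref{steel}(iv) it is measurable in $K$, and II wins there by following a normal measure.
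\end{proof}

\section{Questions and answers}

Holy and Schlicht asked whether $\gamma$-Ramseys are downwards absolute to the Dodd--Jensen core model. For the hierarchy indexed by all ordinals, Corollaries \ref{K} and \ref{fail} answer this below a Woodin cardinal. Absoluteness holds unless $\cof\gamma=\omega<\cof^K\gamma$, and in particular it holds for all regular $\gamma$. It can fail for the countable ordinal $\gamma=\omega_1^K$. Taking $\gamma=(\aleph_{\omega_1})^K$ in Corollary \ref{fail} shows that it can also fail for a singular cardinal.

We have not removed the auxiliary measurable from Section 7.

\begin{question}
Does the proof of Theorem \ref{strat} go through for the core model of \cite{JS}?
\end{question}

In $L$, the strategic $\omega$-Ramseys are the virtually measurable cardinals \cite[Corollary 4.5]{NW}. The target model in ($*$) need not belong to $K$, so our proof leaves the following open.

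\begin{question}
Is every strategic $\omega$-Ramsey cardinal virtually measurable in $K$?
\end{question}

\end{document}
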